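# Local limit theorems for pattern counts in permutations and multiset permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ count the occurrences of a fixed pattern of length $\ell\ge2$ in a uniformly random permutation of a multiset of size $n$. Let $N$ be the number of elements left after deleting the $\ell-1$ most frequent values. We determine the order of $\operatorname{Var}X$ for every multiset, answering a question of Féray. We show that $X$ is asymptotically normal if and only if $N\to\infty$, with Kolmogorov error $O(N^{-1/2})$. Our main result is a local limit theorem for the individual probabilities $\mathbb P(X=k)$, with a full Edgeworth expansion, valid once $N\ge A\log n$. This includes every pattern in ordinary permutations. The logarithmic condition is sharp up to the constant $A$ for every pattern of length at least three. For inversions it can be dropped, which proves a conjecture of Canfield, Janson and Zeilberger.

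## 1. Introduction

Fix a permutation $\tau$ of length $\ell\ge2$. An *occurrence* of $\tau$ in a word is a subsequence with distinct entries in the same relative order as $\tau$. Let $\operatorname{occ}(w)$ be the number of occurrences in $w$.

Let $M$ be a multiset of $n$ integers, with multiplicities sorted as $m_1\ge m_2\ge\cdots$ and padded with zeros. Put
$$n_j=n-m_1-\dots-m_j,\qquad N=n_{\ell-1},$$
and let $e_j$ be the $j$-th elementary symmetric function of the multiplicities. We assume $N\ge1$, since otherwise $\tau$ cannot occur. For a uniformly random permutation $w$ of $M$, set
$$X=\operatorname{occ}(w),\qquad \mu=\mathbb EX=e_\ell/\ell!,\qquad \sigma^2=\operatorname{Var}X,\qquad W=(X-\mu)/\sigma .$$
The standard normal density and distribution function are $\varphi$ and $\Phi$. Positive constants $c,C$ may change from line to line. They depend only on $\ell$ unless stated otherwise, and never on $M$.

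### Previous results

**General multisets.** Féray [6, Theorem 1.4] proved that $X$ is asymptotically normal under the regularity assumption $\liminf n_\ell/n>0$. In that case he showed that $\sigma^2$ has order at least $n^{2\ell-1-\varepsilon}$. He also proved $\sigma^2\le Ce_\ell e_{\ell-1}$ for all $M$, and asked whether the matching lower bound holds [6, Question 3.7]. He noted that it would give the central limit theorem under the necessary condition $N\to\infty$. (His second theorem, on set partitions, is not considered here.)

**Ordinary permutations.** Asymptotic normality is due to Bóna [1] for monotone patterns and to Janson, Nakamura and Zeilberger [9] in general. The Kolmogorov rate $O(n^{-1/2})$ is known; see, for example, [5]. Schein [10] recently estimated small-ball probabilities for vectors of $U$-statistics up to constant factors. For pattern counts, his estimates concern windows of length of order $n^{\ell-1}$. I know of no local limit theorem for the individual probabilities for any pattern of length at least three.

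**Inversions.** Conger and Viswanath [3] gave error bounds for the normal approximation. Canfield, Janson and Zeilberger [2] proved asymptotic normality whenever $N\to\infty$. They conjectured [2, Conjecture 1.4] that, uniformly in $M$ and $k$,
$$\mathbb P(X=k)=\frac1{\sqrt{2\pi}\,\sigma}\Big(e^{-(k-\mu)^2/(2\sigma^2)}+O(1/N)\Big),\tag{1}$$
and proved this when $m_1\le Ce^{cN}$.

### New results

**Theorem 1.** For every $\tau$ and $M$,
$$c\,e_\ell e_{\ell-1}\le\sigma^2\le C\,e_\ell e_{\ell-1},\qquad \sup_z|\mathbb P(W\le z)-\Phi(z)|\le CN^{-1/2}.$$
Along a sequence of multisets, $X$ is asymptotically normal if and only if $N\to\infty$.

To state the main theorem, let $\kappa_r$ be the $r$-th cumulant of $W$. Define polynomials $P_j$ by the formal identity
$$\exp\Big(\sum_{r\ge3}\frac{\kappa_r y^r}{r!}\,\zeta^{r-2}\Big)=\sum_{j\ge0}P_j(y)\zeta^j .$$
The Edgeworth polynomial $Q_j(z)$ is obtained from $P_j(y)$ by replacing each $y^d$ by the Hermite polynomial $(-1)^d\varphi^{(d)}(z)/\varphi(z)$. Thus $Q_0=1$ and $Q_1(z)=\kappa_3(z^3-3z)/6$. Write $z_k=(k-\mu)/\sigma$.

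**Theorem 2.** For every $J\ge0$ there is a constant $C_J$, depending only on $J$ and $\ell$, such that for every $M$ and every integer $k$,
$$\Big|\sigma\,\mathbb P(X=k)-\varphi(z_k)\sum_{j=0}^JQ_j(z_k)\Big|\le C_JN^{-(J+1)/2}+C\sigma e^{-cN}.\tag{2}$$
If $\ell=2$, the last term can be omitted.

**Corollary 3.** There is $A=A(\ell)$ such that, if $N\ge A\log n$ or $\ell=2$, then
$$\sup_k|\sigma\,\mathbb P(X=k)-\varphi(z_k)|\le \frac C{\sqrt N},\qquad \sum_{k\in\mathbb Z}\Big|\mathbb P(X=k)-\frac{\varphi(z_k)}\sigma\Big|\le \frac C{\sqrt N}.$$
Moreover, conjecture (1) holds.

In particular, for every pattern $\tau$, the number of permutations of $\{1,\dots,n\}$ with exactly $k$ occurrences of $\tau$ is
$$\frac{n!}{\sqrt{2\pi}\,\sigma}\Big(e^{-(k-\mu)^2/(2\sigma^2)}+O(n^{-1/2})\Big),$$
uniformly in $k$.

Section 6 shows that these results are sharp for every pattern with $\ell\ge3$. The rate in Theorem 1 cannot be improved, and the local limit theorem can fail when $N=\lfloor\log_4n\rfloor$.

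The key estimate is the following.

**Theorem 4.** For every $M$ and all $|t|\le\pi$,
$$|\mathbb Ee^{itX}|\le C\exp\Big(-c\min\big\{N,\ (\sigma|t|)^{2/(2\ell-1)}\big\}\Big).$$

### Method

We represent $X$ as a $U$-statistic and use Hoeffding's projection, as in [9]. For Theorem 4 we rearrange nested blocks of the word and apply the Gowers–Cauchy–Schwarz inequality. That idea comes from the work of Diaconis and Hough [4] on random walks on unipotent groups. Three further ingredients make the bounds uniform over all multisets: Lemma 5, Lemma 9 and the stopping argument in Section 4.3.

## 2. The variance

Regard $M$ as a set $\Omega$ of $n$ labelled *letters* $x$, each with a *value* $v(x)$. A set of letters is *rainbow* if its values are distinct, so $e_j$ counts rainbow $j$-sets. Give the letters independent uniform positions $U_x\in[0,1)$. Reading them from left to right produces a uniformly random permutation of $M$.

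Every rainbow $j$-set extends to a rainbow $(j+1)$-set in at least $n_j$ ways. Every rainbow $(j+1)$-set contains a letter outside the $j$ most frequent values. Hence
$$n_je_j/(j+1)\le e_{j+1}\le n_je_j$$
(compare [6, Lemma 3.2]). Put
$$D=e_{\ell-1},\qquad s=n_0n_1\cdots n_{\ell-2}\sqrt N .$$
Writing $\asymp$ for equality up to constant factors, we obtain
$$e_\ell\asymp ND,\qquad s^2\asymp ND^2\asymp e_\ell e_{\ell-1}.\tag{3}$$

Let $d(x)\le D$ be the number of rainbow $\ell$-sets containing $x$. Let $d_k(x)$ count those in which $x$ has the $k$-th smallest value. The next lemma finds many letters that nearly always have the same rank.

**Lemma 5.** For each $\eta\in(0,1)$ there is $c=c(\ell,\eta)>0$ such that at least $cN$ letters $x$ satisfy
$$d(x)\ge cD\qquad\text{and}\qquad\max_kd_k(x)\ge(1-\eta)d(x).$$

*Proof.* Let $\varepsilon=\eta/(3\ell)$. Let $r$ be the largest index in $\{1,\dots,\ell-1\}$ with $n_r\le\varepsilon n_{r-1}$, or $r=0$ if there is none. Then
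$$N\le n_r\le\varepsilon^{-\ell}N .$$
If $r\ge1$, we also have $m_r=n_{r-1}-n_r\ge n_r/(2\varepsilon)$.

Call the $r$ most frequent values *heavy*, and call the $n_r$ letters with other values *light*. List the light letters in weakly increasing order of value, and let $x$ be one of the first $\lceil\varepsilon N\rceil$.

Let $\mathcal F$ be the family of rainbow $(\ell-1)$-sets avoiding the value $v(x)$, so that $|\mathcal F|=d(x)$. Let $f$ be the number of rainbow $(\ell-2)$-sets avoiding $v(x)$. Each of these extends to a member of $\mathcal F$ in at least $N$ ways, so $f\le\ell d(x)/N$. The value $v(x)$ has multiplicity at most $n_r$. Therefore
$$D\le d(x)+n_rf\le(1+\ell\varepsilon^{-\ell})\,d(x).$$

Fewer than $\varepsilon N$ light letters have value below $v(x)$. So at most $\varepsilon Nf\le\ell\varepsilon d(x)$ members of $\mathcal F$ contain such a letter.

Now fix a heavy value $y$, and let $f'$ count the rainbow $(\ell-2)$-sets avoiding both $v(x)$ and $y$. A member of $\mathcal F$ avoiding $y$ must contain a light letter, because $r\le\ell-1$. There are thus at most $n_rf'$ such members. Since $d(x)\ge m_rf'$, their number is at most $2\varepsilon d(x)$.

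Hence all but at most $3\ell\varepsilon d(x)=\eta d(x)$ members of $\mathcal F$ contain every heavy value and no light letter of value below $v(x)$. The letter $x$ has the same rank when added to any of these. ∎

For a measurable function $h:[0,1)^\ell\to[-1,1]$, define
$$Y_h=\sum_{v(x_1)<\dots<v(x_\ell)}h(U_{x_1},\dots,U_{x_\ell}).$$
Let $h_k(u)$ be the average of $h$ with its $k$-th argument fixed at $u$.

**Lemma 6.** Suppose that none of $h_1,\dots,h_\ell$ is almost everywhere constant. Then, with constants depending only on $\ell$ and $h$,
$$\operatorname{Var}Y_h\ge cs^2,\qquad\mathbb E(Y_h-\mathbb EY_h)^4\le Cs^4 .$$

*Proof.* For uniform $U$, the standard deviations of the $h_k(U)$ lie in $[\gamma,1]$ for some $\gamma>0$. We have
$$\mathbb E[Y_h\mid U_x]=\text{constant}+\sum_kd_k(x)h_k(U_x).$$
Apply Lemma 5 with $\eta=\gamma/4$. For each letter it provides, this conditional expectation has standard deviation at least
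$$\big((1-\eta)\gamma-\eta\big)d(x)\ge\gamma d(x)/2 .$$
The centred conditional expectations are projections of $Y_h$ onto mutually orthogonal subspaces. So
$$\operatorname{Var}Y_h\ge\sum_x\operatorname{Var}\mathbb E[Y_h\mid U_x]\ge cND^2\ge cs^2 .$$

Changing $U_x$ changes $Y_h$ by at most $2d(x)$, and $\sum_xd(x)^2\le D\ell e_\ell\le Cs^2$. The bounded differences inequality gives $\mathbb P(|Y_h-\mathbb EY_h|>us)\le2e^{-cu^2}$, which implies the fourth moment bound. ∎

We have $X=Y_h$ for $h=\mathbf 1[u_{\tau(1)}<\dots<u_{\tau(\ell)}]$. With $p=\tau^{-1}(k)$,
$$h_k(u)=\frac{u^{p-1}(1-u)^{\ell-p}}{(p-1)!\,(\ell-p)!},$$
which is not constant. Lemma 6 and (3) give
$$\sigma^2\asymp s^2\asymp ND^2\asymp e_\ell e_{\ell-1}.\tag{4}$$

## 3. Low frequencies and the proof of Theorem 1

We use a theorem of Féray, Méliot and Nikeghbali [7, Theorem 9.1.7]. Suppose that $V$ random variables, each bounded by $1$ in absolute value, have a dependency graph of maximum degree less than $\Delta$. (This means that disjoint subfamilies with no edge between them are independent.) Then the $r$-th cumulant of their sum has absolute value at most $2^{r-1}r^{r-2}V\Delta^{r-1}$.

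The variable $X$ is a sum of $e_\ell$ indicators indexed by rainbow $\ell$-sets. Joining intersecting sets gives a dependency graph, and we may take $\Delta=\ell D$. By (3) and (4), $|\kappa_r|\le C^rr!\,N^{1-r/2}$ for $r\ge3$. Hence, for some constant $C_0$,
$$|\kappa_r|/r!\le(C_0/\sqrt N)^{r-2}\qquad(r\ge3).\tag{5}$$
In particular, the coefficients of $Q_j$ are $O_j(N^{-j/2})$.

Put $\psi(u)=\mathbb Ee^{iuW}$ and $T=\sqrt N/(10C_0)$. Since $\sigma\ge c\sqrt N$, we may enlarge $C_0$ so that $T\le\pi\sigma$.

For real $u\ne0$ and complex $\zeta$ with $|\zeta|\le\sqrt N/(5C_0|u|)$, the bound (5) gives
$$\Big|\sum_{r\ge3}\frac{\kappa_r(iu)^r}{r!}\zeta^{r-2}\Big|\le\frac{u^2}4 .$$
Cauchy's estimate then yields
$$|P_j(iu)|\le e^{u^2/4}\big(5C_0|u|/\sqrt N\big)^j.\tag{6}$$
For $|u|\le T$, the cumulant series converges and $\psi(u)=e^{-u^2/2}\sum_{j\ge0}P_j(iu)$. Summing (6) over $j>J$, we get
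$$\Big|\psi(u)-e^{-u^2/2}\sum_{j=0}^JP_j(iu)\Big|\le2\Big(\frac{5C_0|u|}{\sqrt N}\Big)^{J+1}e^{-u^2/4}\qquad(|u|\le T).\tag{7}$$

*Proof of Theorem 1.* The variance estimate is (4). By the smoothing inequality [8, XVI.3] and (7) with $J=0$,
$$\sup_z|\mathbb P(W\le z)-\Phi(z)|\le\frac1\pi\int_{-T}^T\frac{|\psi(u)-e^{-u^2/2}|}{|u|}\,du+\frac CT\le\frac C{\sqrt N}.$$
Finally, $0\le X\le e_\ell$ gives $|W|\le C\sqrt N$. If $N$ is bounded along a subsequence, then $W$ is uniformly bounded along it and cannot converge to a standard normal variable. ∎

## 4. Proof of Theorem 4

For a set $\Omega'$ of letters, write $n_j(\Omega')$, $N(\Omega')$ and $s(\Omega')$ for the parameters of its multiset of values.

### 4.1. Rearranging blocks

Generate a uniform ordering $w$ of $\Omega'$ from independent uniform positions. A *cut* is a deterministic choice of $\ell$ consecutive intervals in $[0,1)$, starting at $0$. It factors the word as
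$$w=B_1B_2\cdots B_\ell R,$$
where the *block* $B_i$ consists of the letters in the $i$-th interval and $R$ is the remainder. Any of these words may be empty.

For $\xi=(\xi_2,\dots,\xi_\ell)\in\{0,1\}^{\ell-1}$, define $w^\xi$ as follows. Start with $B_1$. For $i=2,\dots,\ell$, attach $B_i$ on the right if $\xi_i=0$ and on the left if $\xi_i=1$. Finally attach $R$ on the right. Rearranging intervals preserves Lebesgue measure, so each $w^\xi$ is again a uniform ordering of $\Omega'$.

For $i<j$, the relative order of $B_i$ and $B_j$ depends only on $\xi_j$. Consequently:

> **(∗)** If the blocks met by a nonempty set $S$ of letters are $B_{i_1},\dots,B_{i_q}$, with $i_1<\dots<i_q$, then the order of $S$ in $w^\xi$ depends only on $\xi_{i_2},\dots,\xi_{i_q}$. In particular, it depends on at most $|S|-1$ bits.

Write $|\xi|=\sum_i\xi_i$, and define
$$\Gamma=\sum_\xi(-1)^{|\xi|}\operatorname{occ}(w^\xi),\qquad g(\Omega',t)=\sup_{\text{cuts}}\mathbb E\,(1-\cos t\Gamma).$$

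We compute the contribution of a rainbow $\ell$-set $S$ to $\Gamma$. By (∗), it vanishes unless $S$ has exactly one letter $y_i$ in each $B_i$. In that case the $2^{\ell-1}$ resulting orders of $S$ are distinct. They are exactly the orders in which $\{y_1,\dots,y_i\}$ occupies consecutive places for every $i$. Moreover, $|\xi|$ is the number of letters of $S$ to the left of $y_1$.

Let $p(y)$ be the place of $y$ in the unique ordering of $S$ that forms $\tau$. Then $S$ contributes
$$\begin{cases}(-1)^{p(y_1)-1}&\text{if }\{p(y_1),\dots,p(y_i)\}\text{ is an interval of integers for every }i,\\0&\text{otherwise.}\end{cases}\tag{8}$$

**Lemma 7.** Let $w=w_1r_1w_2r_2\cdots w_Kr_K$, where the $r_b$ are fixed words and the $w_b$ are independent uniform orderings of disjoint sets $\Omega_b$. Then
$$|\mathbb Ee^{it\operatorname{occ}(w)}|\le\exp\Big(-4^{1-\ell}\sum_{b=1}^Kg(\Omega_b,t)\Big).$$

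*Proof.* Choose a cut for each $\Omega_b$, and let $\Gamma_b$ be the corresponding alternating sum. Take independent fair bits $\xi_{j,b}$ for $2\le j\le\ell$ and $1\le b\le K$. Rearrange $w_b$ using the bits $(\xi_{j,b})_j$. This does not change the law of $w$.

Fix the positions of all letters. The pattern count of the rearranged word is then a function $F(\boldsymbol\xi_2,\dots,\boldsymbol\xi_\ell)$ of the independent rows $\boldsymbol\xi_j=(\xi_{j,b})_b$. Let $\boldsymbol\xi_j^0,\boldsymbol\xi_j^1$ be independent copies of each row. Applying Cauchy–Schwarz once in each row gives the box inequality
$$|\mathbb E_\xi e^{itF}|^{2^{\ell-1}}\le\mathbb E_{\xi^0,\xi^1}e^{it\,\partial F},\qquad
\partial F=\sum_{\omega\in\{0,1\}^{\ell-1}}(-1)^{|\omega|}F(\boldsymbol\xi_2^{\omega_2},\dots,\boldsymbol\xi_\ell^{\omega_\ell}).$$

Consider an $\ell$-set $S$ that is not contained in a single $\Omega_b$. By (∗), its order depends on at most
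$$\sum_{b:\,S\cap\Omega_b\ne\varnothing}\big(|S\cap\Omega_b|-1\big)\le\ell-2$$
bits. So there is a row on which its order does not depend, and $S$ contributes zero to $\partial F$. The remaining sets give
$$\partial F=\sum_b\Gamma_b\prod_{j=2}^\ell(\xi^1_{j,b}-\xi^0_{j,b}).$$

The products are independent for different $b$. Each takes the values $1$ and $-1$ with probability $2^{-\ell}$ each, and is otherwise zero. Therefore
$$|\mathbb E_\xi e^{itF}|^{2^{\ell-1}}\le\prod_b\big(1-2^{1-\ell}(1-\cos t\Gamma_b)\big).$$
Now average over the positions. By Jensen's inequality and the independence of the $\Gamma_b$,
$$|\mathbb Ee^{it\operatorname{occ}(w)}|^{2^{\ell-1}}\le\exp\Big(-2^{1-\ell}\sum_b\mathbb E(1-\cos t\Gamma_b)\Big).$$
Taking the supremum over the cuts in the sum finishes the proof. ∎

### 4.2. Two lower bounds for $g$

In the next two lemmas, all parameters refer to $\Omega'$.

**Lemma 8.** There is a constant $\theta\in(0,1)$ such that $g(\Omega',t)\ge c\,t^2s^2$ whenever $N\ge1$ and $|t|s\le\theta$.

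*Proof.* Use $\ell$ intervals of length $1/\ell$. By (8), $\Gamma=Y_h$ for a function $h$ that takes values in $\{-1,0,1\}$ and depends only on $\tau$. The mean of $h$ is zero, because all the words $w^\xi$ have the same law.

Let $p=\tau^{-1}(k)$. There are $\binom{\ell-1}{p-1}$ ways to grow $\{p\}$ into $\{1,\dots,\ell\}$ through intervals, one element at a time. So for $u$ in the first interval of the cut,
$$h_k(u)=(-1)^{p-1}\binom{\ell-1}{p-1}\ell^{1-\ell}\ne0 .$$
As $h_k$ has mean zero, it is not almost everywhere constant.

Lemma 6 now gives $\mathbb E\Gamma^2\ge cs^2$ and $\mathbb E\Gamma^4\le Cs^4$. Use $1-\cos x\ge x^2/2-x^4/24$ and take $\theta$ small. ∎

**Lemma 9.** If $N=1$ and $\theta/s\le|t|\le\pi$, then $g(\Omega',t)\ge c$.

*Proof.* Since $N=1$, there are exactly $\ell$ values, with multiplicities $m_1\ge\dots\ge m_\ell=1$. Call them *types* $1,\dots,\ell$, in this order. Note that $s\le\ell^\ell\prod_\alpha m_\alpha$.

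Every occurrence uses each type once, and each type has a fixed place in the occurrence. List the types, starting with type $\ell$, so that the places of the first $i$ types form an interval for every $i$. Assign the block $B_i$ to the $i$-th type in this list. Write $B^\alpha$ for the block assigned to type $\alpha$, so that $B^\ell=B_1$.

*The cut.* For a parameter $\rho\in[1,m_1]$, give the interval of $B^\alpha$ the length
$$\lambda_\alpha=\frac1{2\ell\min(\rho,m_\alpha)} .$$
These lengths are nondecreasing in $\alpha$ and have sum at most $1/2$. Let $j\le\ell-1$ be the number of types with $m_\alpha>\rho$. Put
$$q_\alpha=\max(1,m_\alpha/\rho),\qquad\Pi=\prod_\alpha q_\alpha .$$
As $\rho$ varies, $\Pi$ takes every value in $[1,\prod_\alpha m_\alpha]$.

*An event of probability bounded below.* Let $Z_{\alpha\beta}$ be the number of letters of type $\alpha$ in $B^\beta$. Define
$$E_\alpha=\begin{cases}\{Z_{\alpha\alpha}=1,\ \ Z_{\alpha\beta}=0\text{ for all }\beta<\alpha\}&\text{if }\alpha>j,\\[2pt]
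\{Z_{\alpha\alpha}\ge q_\alpha/(4\ell),\ \ \sum_{\beta\le j}Z_{\alpha\beta}\le10\ell q_\alpha\}&\text{if }\alpha\le j.\end{cases}$$
These events concern different letters, so they are independent.

For $\alpha>j$ we have $\sum_{\beta\le\alpha}\lambda_\beta\le1/(2m_\alpha)$, and hence
$$\mathbb P(E_\alpha)\ge\frac1{2\ell}\Big(1-\frac1{2m_\alpha}\Big)^{m_\alpha-1}\ge\frac1{4\ell}.$$

For $\alpha\le j$, the variable $Z_{\alpha\alpha}$ is binomial with mean $q_\alpha/(2\ell)\ge1/(2\ell)$. By the Paley–Zygmund inequality, it is at least half its mean with probability at least $1/(4+8\ell)\ge1/(10\ell)$. The sum $\sum_{\beta\le j}Z_{\alpha\beta}$ has mean at most $q_\alpha/2$, so it exceeds $10\ell q_\alpha$ with probability at most $1/(20\ell)$.

Thus $E=\bigcap_\alpha E_\alpha$ has probability at least $(20\ell)^{-\ell}$.

*The size of $\Gamma$ on $E$.* A set contributing to $\Gamma$ defines a bijection from types to blocks. On $E$, a type $\alpha>j$ can only go to a block $B^\beta$ with $\beta\ge\alpha$. By downward induction, each type $\alpha>j$ goes to its own block $B^\alpha$.

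In particular, the letter in $B_1$ has type $\ell$. By (8), all nonzero contributions therefore have the same sign. Also, every set that takes each type from its own block does contribute. Hence, on $E$,
$$\prod_{\alpha\le j}Z_{\alpha\alpha}\le|\Gamma|\le\prod_{\alpha\le j}\sum_{\beta\le j}Z_{\alpha\beta}.$$
With $H=(10\ell)^\ell$, this gives $\Pi/H\le|\Gamma|\le H\Pi$. If $\rho=m_1$, then $j=0$ and $|\Gamma|=1$.

*The choice of $\rho$.* If $|t|\ge1/H$, take $\rho=m_1$. Then $1/H\le|t\Gamma|\le\pi$ on $E$. Otherwise choose $\rho$ so that
$$\Pi=\min\Big\{\prod_\alpha m_\alpha,\ \frac1{H|t|}\Big\}.$$
Then $H^{-1}\min\{\theta\ell^{-\ell},H^{-1}\}\le|t\Gamma|\le1$ on $E$. In both cases $1-\cos t\Gamma\ge c$ on $E$, which proves the lemma. ∎

### 4.3. Windows and stopping

We return to the full set $\Omega$. Split $[0,1)$ into $K$ equal intervals, called *windows*. Let $\Omega_b$ be the set of letters in window $b$. Call the window *good* if
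$$n_j(\Omega_b)\ge\frac{n_j}{2\ell K}\qquad\text{for all }0\le j\le\ell-1 .$$

**Lemma 10.** If $1\le K\le N/(32\ell^3)$, then with probability at least $1-\ell^2e^{-N/(32\ell^3)}$ there are at least $K/2$ good windows.

*Proof.* For each $0\le j\le\ell-1$, deal the values cyclically into $j+1$ groups, in decreasing order of multiplicity. The number of letters in each of these groups is at least
$$m_{j+1}+m_{2(j+1)}+\cdots\ge n_j/(j+1)\ge n_j/\ell\ge N/\ell .$$
Altogether there are at most $\ell^2$ groups, which we view as sets of letters.

Call a window *poor for* a group $G$ if it contains fewer than $|G|/(2K)$ letters of $G$. A window that is poor for no group is good, because any $j$ values miss one of the $j+1$ groups formed for $j$.

Fix $G$ and a set of at least $K/(2\ell^2)$ windows. The number of letters of $G$ in their union is binomial with mean at least $N/(2\ell^3)$. If all these windows are poor for $G$, that number is below half its mean. By Chernoff's bound, this has probability at most $e^{-N/(16\ell^3)}$.

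Take a union bound over the groups and the at most $2^K\le e^{N/(32\ell^3)}$ sets of windows. With the stated probability, each group has fewer than $K/(2\ell^2)$ poor windows. Then at least $K/2$ windows are good. ∎

*Proof of Theorem 4.* Let
$$K=\Big\lfloor\min\Big\{\frac N{32\ell^3},\ \frac{(s|t|)^{2/(2\ell-1)}}{2\ell}\Big\}\Big\rfloor .$$
Since $\sigma\asymp s$, the claim is trivial if $K=0$. Assume $K\ge1$. Every good window satisfies
$$N(\Omega_b)\ge1,\qquad|t|\,s(\Omega_b)\ge\frac{|t|s}{(2\ell K)^{\ell-1/2}}\ge1 .$$

Condition on $\Omega_1,\dots,\Omega_K$. The orderings of these sets are independent and uniform. In each good window, reveal letters one at a time from the right end. Stop as soon as the set $\Omega_b'$ of unrevealed letters satisfies
$$|t|\,s(\Omega_b')\le\theta\qquad\text{or}\qquad N(\Omega'_b)=1 .$$

Deleting one letter lowers each $n_j$ by $0$ or $1$. We delete only when the unrevealed set has $N\ge2$, so one deletion divides $s$ by at most $2^\ell$. At the stopping time, therefore, $N(\Omega_b')\ge1$ and one of the following holds:

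- $2^{-\ell}\theta\le|t|s(\Omega'_b)\le\theta$;
- $N(\Omega_b')=1$ and $|t|s(\Omega_b')>\theta$.

Lemma 8 in the first case, and Lemma 9 in the second, give $g(\Omega_b',t)\ge c$.

The decision to stop depends only on $\Omega_b$ and the revealed suffix. So, given all revealed suffixes, the unrevealed prefixes are still independent and uniformly ordered. Apply Lemma 7 with the suffixes as the fixed words $r_b$, and then average. By Lemma 10,
$$|\mathbb Ee^{itX}|\le e^{-cK}+\ell^2e^{-N/(32\ell^3)} .$$
Since $\sigma\asymp s$, this proves the theorem. ∎

## 5. The local limit theorem

### 5.1. Proof of (2)

Fourier inversion gives
$$\sigma\,\mathbb P(X=k)=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}e^{-iuz_k}\psi(u)\,du,\qquad
\varphi(z)Q_j(z)=\frac1{2\pi}\int_{\mathbb R}e^{-iuz}e^{-u^2/2}P_j(iu)\,du .$$
Use (7) for $|u|\le T$ and (6) for $|u|>T$. Since $T\asymp\sqrt N$, the left side of (2) is at most
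$$C_JN^{-(J+1)/2}+\int_{T\le|u|\le\pi\sigma}|\psi(u)|\,du.\tag{9}$$
For every $0\le T'\le\pi\sigma$, Theorem 4 gives
$$\int_{T\le|u|\le T'}|\psi(u)|\,du\le C\int_T^\infty e^{-cu^{2/(2\ell-1)}}du+CT'e^{-cN}\le C_JN^{-(J+1)/2}+CT'e^{-cN}.\tag{10}$$
Taking $T'=\pi\sigma$ proves (2).

### 5.2. Removing the last term when $\ell=2$

Reversing the word exchanges the two patterns of length two, so we may count inversions. Put $L=m_1+1$. By (4),
$$\sigma\le Cn\sqrt N\le CLN^{3/2}.\tag{11}$$
If $L\le N^{J+5}$, the last term of (2) is absorbed by the first. So assume $L>N^{J+5}$.

By MacMahon's formula (see [2]), the generating function of inversions is the $q$-multinomial coefficient. It is the product of $\binom{m_1+N}{N}_q$ and another $q$-multinomial coefficient. The first factor is the complete symmetric polynomial of degree $N$ in $1,q,\dots,q^{L-1}$. Its expansion in power sums is
$$\binom{m_1+N}{N}_q=\frac1{N!}\sum_{\nu\in S_N}\ \prod_{\gamma\text{ cycle of }\nu}\ \sum_{a=0}^{L-1}q^{a|\gamma|}.$$
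Thus $X$ has the law of a sum of two independent variables, one of which is
$$Y=\sum_{\gamma\text{ cycle of }\nu}|\gamma|\,V_\gamma .$$
Here $\nu\in S_N$ is chosen with probability $L^{\#\text{cycles}(\nu)}/\big(L(L+1)\cdots(L+N-1)\big)$. Given $\nu$, the $V_\gamma$ are independent and uniform on $\{0,\dots,L-1\}$.

In particular, $\mathbb P(X=k)\le1/L$. If $N\le2$, the left side of (2) is therefore bounded by a constant, by (11), and we are done. Assume $N\ge3$.

Let $f(t)=|\mathbb Ee^{itV_\gamma}|$. Then $f(t)\le\pi/(L|t|)$ for $0<|t|\le\pi$. By Parseval's identity, $\int_{-\pi}^\pi f(at)^2dt=2\pi/L$ for every integer $a\ge1$. We bound the integral of $\mathbb E_\nu\prod_\gamma f(|\gamma|t)$ over $2\pi/L\le|t|\le\pi$ by distinguishing three cases.

- The identity permutation contributes at most $2^{2-N}\cdot2\pi/L$, since $f\le1/2$ on this range.
- The non-identity permutations have total probability $1-\prod_{a<N}L/(L+a)\le N^2/L$. For each one with at least two cycles, the integral is at most $2\pi/L$, by Cauchy–Schwarz.
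- The $N$-cycles have total probability $\prod_{a=1}^{N-1}a/(L+a)\le2/L^2$. For these the integral is at most $2\pi$.

Combining these bounds with (11),
$$\int_{2\pi\sigma/L\le|u|\le\pi\sigma}|\psi(u)|\,du\le CN^{3/2}\Big(2^{-N}+\frac{N^2}L\Big)\le C_JN^{-(J+1)/2}.$$
For the rest of the integral in (9), use (10) with $T'=2\pi\sigma/L\le CN^{3/2}$. This completes the proof of Theorem 2. ∎

### 5.3. Proof of Corollary 3

We have $\sigma\le n^\ell$. So if $A$ is large enough and $N\ge A\log n$, the last term of (2) is absorbed by the first. If $\ell=2$, it is absent. The case $J=0$ gives the uniform estimate.

For the sum, use $J=1$ on the $O(\sigma\sqrt N)$ integers $k$ with $|z_k|\le\sqrt N$. Each remainder is $O(1/(\sigma N))$, so the remainders add up to $O(N^{-1/2})$. Since $\sigma\ge c$, we have
$$\sigma^{-1}\sum_k(1+|z_k|^3)\varphi(z_k)\le C .$$
Hence the terms involving $Q_1$ add up to $O(|\kappa_3|)=O(N^{-1/2})$. By Chebyshev's inequality, both $\mathbb P(X=k)$ and $\varphi(z_k)/\sigma$ have total mass $O(1/N)$ on $|z_k|>\sqrt N$. This proves the second estimate.

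Finally, if $\ell=2$, reversal shows that $X$ and $e_2-X$ have the same law. Thus $\kappa_3=0$, and Theorem 2 with $J=1$ is exactly (1). ∎

## 6. Sharpness

Let $\tau$ be any pattern of length $\ell\ge3$.

**The term $\sigma e^{-cN}$ is necessary.** Given $n\ge\ell N$, let $M$ have exactly $\ell$ values, of which $\ell-1$ have multiplicity $N$. Fix two values $a,b$ of multiplicity $N$. Every occurrence uses both in a prescribed order, say $a$ before $b$.

With probability $\binom{2N}N^{-1}\ge4^{-N}$, all copies of $b$ precede all copies of $a$, and then $X=0$. By (4),
$$\sigma\,\mathbb P(X=0)\ge\sigma4^{-N}\ge c\,n\sqrt N\,4^{-N}.$$
So the last term of (2) is optimal up to the values of the constants. For $N=\lfloor\log_4n\rfloor$, the right side tends to infinity. In this case the central limit theorem holds, by Theorem 1, but the local limit theorem fails.

**The rate in Theorem 1 is optimal.** Use the values $1,\dots,\ell$. Give $\tau(1)$ multiplicity $N$ and every other value multiplicity $m$. Put $d=\ell-1\ge2$, and let $U_1,\dots,U_N$ be the positions of the letters of value $\tau(1)$.

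For fixed $N$, the conditional variance of $X/m^d$ given these positions is $O(1/m)$. Hence, as $m\to\infty$,
$$\frac X{m^d}\longrightarrow\frac1{d!}\sum_{i=1}^N(1-U_i)^d\qquad\text{in }L^2 .$$
The variables $(1-U_i)^d$ are independent and have a density. Their third central moment is
$$\frac{2d^3(d-1)}{(d+1)^3(2d+1)(3d+1)}\neq0 .$$
By the classical Edgeworth expansion [8, XVI.4, Theorem 1], their standardized sum has Kolmogorov distance at least $cN^{-1/2}$ from the normal law for all large $N$. For each such $N$, the same holds for $W$, with $c/2$ in place of $c$, once $m$ is large enough.
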